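\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\sc #1}:\ }

\begin{document}

\begin{center}
{\Large\sc Many-electron boundary states\\ of the open Hubbard chain}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine all normalizable Bethe states of the semi-infinite Hubbard chain
with a boundary potential. The result holds for any number $N$ of electrons, any
nonzero interaction and any potential outside an explicit sequence of
thresholds. Each state consists of a core of at most two electrons and a singlet
cluster of pairs, and its energy is given in closed form. Although the repulsive
model binds at most two electrons in its ground state, the number of
$N$-electron boundary states grows as $\exp[(\pi+o(1))\sqrt{N/5}\,]$, with $N$
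restricted to even values for weak potentials. The same law holds for the number
of these states embedded in the continuum. No string hypothesis is used.
\end{quote}

\noindent PACS-Nos.: 71.10.Fd, 73.20.-r, 02.30.Ik

\section{Introduction}

A potential at the end of an integrable chain can trap particles, and the Bethe
Ansatz describes the trapped states by complex roots \cite{sk}. For the open
Hubbard chain, solved in \cite{schulz,as}, Bed\"urftig and Frahm \cite{bf} found
that the ground state acquires first one and then two bound electrons as an
attractive boundary potential is increased. The first of these roots was also
obtained by Tsuchiya and Yamamoto \cite{ty}, who left the classification of all
solutions open. Later work has treated repulsive potentials at half filling
\cite{dyk}, the resulting edge singularities \cite{edge} and an Anderson impurity
at the boundary \cite{song}. These studies concern the few complex roots present
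in the ground state or close to it.

Much less is known about boundary states of higher energy, which may be
degenerate with scattering states. Such bound states in the continuum are known
exactly for two particles near an impurity \cite{zbk} or an edge \cite{ldv}, and
numerically for a few bosons \cite{num}. For spinless fermions Liu and Chen
\cite{lc} have constructed a hierarchy containing of order $N$ edge states of $N$
particles. For the attractive $\delta$-Bose gas, square integrable states were
analysed by Heckman and Opdam \cite{ho}, and De~Nardis {\em et al.}\ \cite{dklt}
have classified the boundary strings for an arbitrary wall from the Bethe
equations. We know of no corresponding result for the Hubbard chain. Here the
scattering is matrix valued, and two different quasi momenta $k$ belong to each
rapidity $\sin k$.

We study this problem for $N$ electrons on the half line,
\begin{equation}
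 {\cal H}=-\sum_{x\ge1}\sum_{s=\uparrow,\downarrow}
 \bigl(c^\dagger_{x,s}c_{x+1,s}+h.c.\bigr)
 +4u\sum_{x\ge1}n_{x\uparrow}n_{x\downarrow}
 -p\,(n_{1\uparrow}+n_{1\downarrow}),
\label{H}
\end{equation}
with real $u\ne0$ and $p\ne0$ of either sign. We put
\begin{equation}
 t=\frac12\Bigl(p-\frac1p\Bigr),\qquad \tau=-\frac{t}{2u},
 \qquad\text{and assume}\quad 2\tau\notin\Z .
\label{gen}
\end{equation}
The excluded potentials are $|p|^{\pm1}=p_m=m|u|+\sqrt{1+m^2u^2}$, $m=0,1,\dots$.
The first three members of this sequence are the thresholds $1,p_1,p_2$ of
\cite{bf}.

The list of boundary states is given in Section 2 and proved in Sections 3--5.
The main step shows that normalizability forces all but at most two electrons
into singlet pairs, whose amplitudes obey the scalar relations of the Bose gas.
In Section 6 we count the states. All of them are exact square summable
eigenvectors of (\ref{H}). The list is complete among Bethe states, including
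those with coinciding quasi momenta. We do not prove that (\ref{H}) has no
eigenvectors of another form.

\section{Boundary bound states}

A fermionic wave function is fixed by its values in $V=(\mathbb C^2)^{\otimes N}$
on the sector $1\le x_1\le\dots\le x_N$. The Bethe Ansatz writes these as the
restriction of a function $f:\Z^N\to V$. Let $z_j$ be the shift $x_j\to x_j+1$,
let $\Pi_j^+$ and $\Pi_j^-$ project the spins $j,j+1$ on the triplet and the
singlet, and write
\[
 y(z)=\frac{z-z^{-1}}{4u},\qquad y_j=y(z_j),\qquad \av F=\bigl(F(z)f\bigr)(0)
\]
for Laurent polynomials $F$. We call $f$ a {\em Bethe function} with roots
$r_j=e^{ik_j}\in\mathbb C\setminus\{0\}$ if
\begin{align}
 &J(z)f=J(r)f &&\text{for $J$ invariant under permutations and inversions},
 \label{a}\\
 &\Pi_j^+\av F=0=\Pi_j^-\av{(y_{j+1}-y_j-1)F}
 &&\text{for $F$ symmetric in $z_j,z_{j+1}$},\label{b}\\
 &\av{(1-pz_1)F}=0 &&\text{for $F$ invariant under $z_1\to1/z_1$}.\label{c}
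\end{align}
If the $2N$ numbers $r_j^{\pm1}$ are distinct, this is the usual Ansatz
$f=\sum_wA_w\,w_1^{x_1}\cdots w_N^{x_N}$. The sum runs over the permutations and
inversions $w$ of $r$, and
\begin{equation}
 A_{\dots w_{j+1}w_j\dots}=\Bigl(\frac{d-1}{d+1}\,\Pi_j^--\Pi_j^+\Bigr)A_w,\qquad
 A_{w_1^{-1}w_2\dots}=-\frac{1-pw_1}{1-p/w_1}\,A_w ,
\label{amp}
\end{equation}
where $d=y(w_{j+1})-y(w_j)$. The form (\ref{a})--(\ref{c}) also covers all limits
in which roots coincide or amplitudes become singular.

The restriction of a Bethe function solves the Schr\"odinger equation with
$E=-\sum_j(r_j+r_j^{-1})$. Indeed, at $x_j=x_{j+1}$ the first condition in
(\ref{b}) is the Pauli principle. The hopping of these two electrons gives
$-2\Pi_j^-(z_j^{-1}+z_{j+1})f$, which differs from the free expression by
$-4u\Pi_j^-(y_{j+1}-y_j)f=-4uf$ and so cancels the interaction. By (\ref{c}) we
have $f(0,x_2,\dots)=pf(1,x_2,\dots)$, so the potential replaces the missing hop
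to site $0$.

For real $y\neq0$ let $\zeta(y)$ be the solution of $y(\zeta)=y$ with $|\zeta|<1$.
It is real, and the other solution is $-1/\zeta(y)=1/\zeta(-y)$. Its energy and
decay rate are
\begin{equation}
 \varepsilon(y)=-\zeta-\zeta^{-1}=2\,{\rm sgn}(uy)\sqrt{1+4u^2y^2},\qquad
 g(y)=-\ln|\zeta|={\rm arsinh}\,|2uy| .
\end{equation}
The boundary states are made of two parts.
\begin{itemize}
\item[{\bf A}:] A {\em core} of $n$ electrons with energy ${\cal E}_n$. It fixes
an effective boundary parameter $\sigma$:
\begin{equation}
\begin{array}{c|c|l|l|l}
 & n & \text{roots} & {\cal E}_n & \sigma\\ \hline
 |p|<1 & 0 & \text{none} & 0 & \tau\\ \hline
       & 0 & \text{none} & 0 & \tau-1\\
 |p|>1 & 1 & 1/p & \varepsilon(\tau) & \tau\\
       & 2 & 1/p,\ \zeta(\tau+1) & \varepsilon(\tau)+\varepsilon(\tau+1) & \tau+1
\end{array}
\label{core}
\end{equation}
\item[{\bf B}:] A {\em cluster} of pairs. The {\em pair} with centre $\lambda$ has
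the roots $1/\zeta(\frac12-\lambda)$ and $\zeta(\frac12+\lambda)$, for which
$y=\lambda\mp\frac12$. A sequence $\nu_1>\nu_2>\dots>\nu_{2K}$, $K\ge0$, is
{\em admissible} if
\begin{equation}
 \nu_{2k-1}\in\sigma+\Z,\qquad \nu_{2k}\in-\sigma+\Z,\qquad \nu_i>|\sigma|,
\label{adm}
\end{equation}
with the exception that $\nu_{2K}=-\sigma$ is also allowed. Its cluster consists
of $K$ strings of pairs, the $k$th having the centres
$-\nu_{2k}+\frac12,\,-\nu_{2k}+\frac32,\dots,\nu_{2k-1}-\frac12$.
\end{itemize}
These strings are Takahashi's $k$-$\Lambda$ strings \cite{tak}, displaced to
imaginary $\Lambda$.

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{gen}). For every core and every
admissible sequence there is a normalizable Bethe state with these roots. It has}
\begin{equation}
 N=n+2M,\qquad M=\sum_{i=1}^{2K}\nu_i,\qquad
 E={\cal E}_n+\sum_{i=1}^{2K}\varepsilon(\nu_i).
\label{E}
\end{equation}
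{\em It is a unique spin singlet for $n=0,2$ and a unique doublet for $n=1$.
There are no other normalizable Bethe states.}

\medskip
As an illustration take $u>0$ and $p>1$. The core $n=1$ and, for $p>p_2$, the
core $n=2$ are the bound states of \cite{bf}. A single pair,
$\nu=(\sigma+1,-\sigma)$, can be added to a core if $\sigma>-\frac12$. Hence for
$1<p<p_1$, which is region I of \cite{bf}, there is a three-electron doublet with
$E=2\sqrt{1+(2u-t)^2}$. The sequence $\nu=(\sigma+M,-\sigma)$ is admissible for
every positive integer $M>-2\sigma$. Thus an arbitrarily weak potential of either
sign binds arbitrarily many electrons.

\section{Pairing of the quasi momenta}

By (\ref{a}) a Bethe function is a finite sum $f=\sum_wf_w$, where $f_w$ is
$w_1^{x_1}\cdots w_N^{x_N}$ times a polynomial in $x$ and $w$ runs over the
permutations and inversions of $r$. We call $w$ a {\em word}, its entries
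{\em letters}, and a final segment of it a {\em suffix}. A word {\em occurs} if
$f_w\ne0$. In the sector the variables $x_1-1$ and $x_j-x_{j-1}$ are independent
nonnegative integers. Therefore $f$ is normalizable if and only if
\begin{equation}
 |w_jw_{j+1}\cdots w_N|<1\quad\text{for all $j$ and all occurring words.}
\label{dec}
\end{equation}
The value $\av F$ depends only on finitely many Taylor coefficients of $F$ at the
words. By interpolation and symmetrization, (\ref{b}) and (\ref{c}) therefore
hold for functions $F$ that are merely holomorphic near each word. We may choose
$F$ independently near different words, subject to the required symmetry.
A {\em unit} is such a function without zeros at the words in question.

\head{Elementary moves} We shall use three rules.
\begin{itemize}
\item[(i)] If $w$ occurs and the word with $w_j,w_{j+1}$ exchanged does not, then
$\Pi_j^+f_w=0$ and $(y_{j+1}-y_j-1)f_w=0$. We then call the two letters
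{\em locked}. In particular $y(w_{j+1})=y(w_j)+1$.
\item[(ii)] If $w$ occurs and the word with $w_1$ inverted does not, then
$(1-pz_1)f_w=0$, $w_1=1/p$ and $w_2\ne1/p$.
\item[(iii)] Let $e,e',e''$ be consecutive letters of an occurring word, with
$e',e''$ real, $e'e''\ne-1$ and $e\ne e',e''$. Then the word also occurs with
these three letters permuted so that $e$ is not first. The same holds with left
and right interchanged.
\end{itemize}
Rule (i) and the first two assertions of (ii) follow from (\ref{b}) and
(\ref{c}), since $F$ is then arbitrary near $w$. Suppose $w_1=w_2=1/p$ in (ii).
Any $F$ acts on $f_w$ like $F(1/p,z_1+z_2-1/p,z_3,\dots)$, which is symmetric in
$z_1,z_2$. As $y_2-y_1-1$ is a unit at $w$, (\ref{b}) gives $f_w=0$, a
contradiction.

For (iii) number the three positions $1,2,3$ and assume that $e$ is always first.
Then $e,e'$ are locked. If $e'\neq e''$, then $y(e')\ne y(e'')$. The order
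$e,e'',e'$ cannot occur, because $e,e''$ could not be locked. So $e',e''$ are
locked too. If $e'=e''$, the locking of $e,e'$ lets $z_2$ act on $f_w$ as a
holomorphic function $h(z_1)$. Any $F$ then acts like the symmetric function
$F(z_1,h(z_1),z_2+z_3-h(z_1))$, and again $\Pi_2^+f_w=0$. In both cases $f_w$ is
antisymmetric in three spins $\frac12$, so it vanishes. The mirror statement is
proved in the same way.

\head{Location of the roots} {\em If $f\neq0$ is normalizable, all its letters have
$y\in\pm\tau+\Z$.}

Call the other letters foreign and suppose there are $m\ge1$ of them in each
word. By (i) a foreign letter can be exchanged with any neighbour that is not
foreign. Take an occurring word with the foreign letters in front. Fix a test
function of the last $N-m$ variables, supported at the remaining letters, and a
component of their spins. For a suitable choice this leaves an $m$-particle
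function $f'\ne0$ obeying (\ref{b}) and (\ref{c}). Passing to a common
eigenfunction of the invariant polynomials we obtain (\ref{a}) as well. Each word
of $f'$ can be moved to the end of a word of $f$, so $f'$ is normalizable.

Since $1/p$ is not foreign,
\[
 f''=\prod_{j=1}^m\frac{1-pz_j}{1-p'z_j}\;f'
\]
is defined for real $p'$ near $p$. It is a normalizable Bethe function for the
potential $p'$, with the same energy as $f'$. By self-adjointness the matrix
element of $n_{1\uparrow}+n_{1\downarrow}$ between the two states vanishes for
$p'\ne p$. Letting $p'\to p$ we find that $f'$ vanishes at $x_1=1$, first in the
sector and then, being an exponential polynomial, for all $x_2,\dots,x_m$. By
(\ref{c}) it also vanishes at $x_1=0$. The equation
$\sum_j(z_j+z_j^{-1})f'=-Ef'$ now gives $f'=0$, a contradiction.

\head{Sorting} From now on all letters have $y\in\pm\tau+\Z$. They are real, and
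either {\em inner} ($|w_j|<1$, symbol I) or {\em outer} ($|w_j|>1$, symbol O).
We call $f$ {\em tame} if no occurring word ends with an outer letter.
Normalizable functions are tame. For tame $f$ we claim:

{\em Any suffix of an occurring word can be permuted, within the occurring words,
into a run of inner letters followed by pairs. A given final block of pairs may
be kept fixed.} In particular no suffix has more outer than inner letters.

We use induction on the length of the suffix. Sort everything behind its first
letter $e$. If $e$ is inner we are done. Otherwise permute $e$ and the run of
inner letters so that $e$ stands as far to the right as possible. By (iii) at
most one letter of the run is left behind $e$. If there is one, it forms a pair
with $e$ by (i), and we are done. If there is none, $e$ is followed by a pair,
since $f$ is tame. The mirror form of (iii) then moves an outer letter behind the
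inner letter of that pair. This gives a shorter suffix with an excess of outer
letters, contrary to the induction hypothesis.

\head{The core} Let $f\neq0$ be tame. Fix a block of pairs, possibly empty, which
ends an occurring word. Among the occurring words with this ending choose one
with the fewest inner letters, and sort it into $e_1\dots e_n$ followed by pairs.
Inverting an inner first letter would contradict minimality. So by (ii) every
occurring permutation of $e_1\dots e_n$ begins with $1/p$ and has a second letter
different from $1/p$.

For $n\geq1$ this requires $|p|>1$. For $n\ge2$ the letters $e_1,e_2$ are locked,
so $e_2=\zeta(\tau+1)$. The case $n\ge3$ is impossible: if $e_3=1/p$ we could
exchange $e_2,e_3$ by (i), and otherwise (iii) would remove $1/p$ from the first
place. Thus $e_1\dots e_n$ is one of the cores (\ref{core}).

The roots determine $n$. To see this write $r_j=\zeta(b_j)^{\pm1}$. A pair
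contributes $b=\frac12\pm\lambda$, which is symmetric under $b\to1-b$, whereas the
contribution $\{\tau,\tau+1\}$ of the core $n=2$ is not. The core $n=1$ is
recognized by the parity of $N$. Consequently the roots also determine the
$M=(N-n)/2$ centres up to order and signs, that is, the polynomial
\[
 Q(\lambda)=\prod_{\alpha=1}^M(\lambda^2-\lambda_\alpha^2).
\]

We call words of the pattern ${\rm I}^n({\rm OI})^M$ {\em normal}. We have shown
that a normal word occurs, that normal words have the least number of inner
letters among the occurring words, and that any occurring final block of pairs
also ends an occurring normal word. Sorting does not change the product in
(\ref{dec}), and unpaired inner letters only lower it. Hence {\em a tame $f$ is
normalizable if and only if}
\begin{equation}
 \sum_{\alpha=\beta}^M\bigl[g(\lambda_\alpha+\tfrac12)-g(\lambda_\alpha-\tfrac12)\bigr]>0,
 \qquad\beta=1,\dots,M,
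\label{dec2}
\end{equation}
{\em for the centres $\lambda_1,\dots,\lambda_M$ of every occurring normal word.}

\section{Scattering of pairs}

We now show that each core and each $Q$ with roots in $\frac12\pm\tau+\Z$ belong
to exactly one spin multiplet of tame functions, and we compute its amplitudes on
the normal words.

\head{Existence} For generic roots the relations (\ref{amp}) are consistent. The
first matrix is Yang's solution of the Yang--Baxter equation \cite{yang} and is
inverted by $d\to-d$. The reflection equation holds because the boundary factor
is a scalar and the matrices with equal $j$ commute. So the amplitude of one word
$w^0$ can be prescribed. The others are obtained along shortest sequences of
exchanges and inversions. Such a sequence involves only the arguments
$d=y(w^0_j)\pm y(w^0_i)$ with $i<j$ and the boundary factors of the letters
$w^0_i$.

Let $w^0$ consist of the core followed by pairs whose centres are generic real
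numbers close to the required ones. Then none of these arguments equals $-1$ and
no $w_i^0$ equals $p$, so all amplitudes are finite. For $A_{w^0}$ take a singlet
on each pair, together with a singlet on the core if $n=2$ or any spinor if
$n=1$. By (\ref{amp}) the amplitude vanishes after exchanging the letters of one
of these singlets, or after inverting the core letter $1/p$.

Assign the position $-j$ to a letter whose inverse stands at position $j$. If a
word has the two letters of a singlet in reversed order, or the core letter $1/p$
at a negative position, there is a shortest sequence to it that begins with the
corresponding vanishing step. Every word ending in an outer letter is of this
kind. Hence $\prod_e(z_N-e)f=0$, where $e$ runs over the $N$ inner numbers among
the $r_j^{\pm1}$.

In each variable $f$ obeys the recursion $\prod_j(z_i-r_j)(z_i-r_j^{-1})f=0$. It
is therefore fixed by its values in the box $0\le x_i<2N$. Normalize these values
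to unit length and let the centres tend to the required ones. A subsequence
converges pointwise to a nonzero Bethe function. The relation
$\prod_e(z_N-e)f=0$ persists, so the limit is tame.

\head{A scalar amplitude} Let $f$ be any tame function. In a normal word each OI
is locked, since an exchange would produce a suffix with an excess of outer
letters. By Section 3 the core variables act as numbers, and the core $n=2$ is
locked. Thus for a function $G$ of the centres, extended by zero to the words
that are not normal,
\[
 \av G=\varphi(G)\otimes(\text{product of singlets}).
\]
Here $\varphi$ is scalar for even $n$ and has two components for $n=1$. Its
support consists of the centres of the occurring normal words. Applying (\ref{a})
to the sums $\sum_jy_j^{2k}$, we see that symmetric polynomials in the
$\lambda_\alpha^2$ act on $\varphi$ by the values which $Q$ prescribes.

We need one identity. Consider three adjacent positions followed by pairs. Let
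$F$ depend on the value $a$ of $y$ for the outer letter, symmetrically on the
values $b,b'$ for the two inner letters, and arbitrarily on the other positions.
Then the contributions of the patterns OII and IOI satisfy
\begin{equation}
 \av F_{\rm OII}=-\av F_{\rm IOI}.
\label{T}
\end{equation}
Both are singlets in the last two of the three spins, by (\ref{b}) and by
locking. Their sum is also a singlet in the first two by (\ref{b}), so it
vanishes.

\head{Two pairs} Apply the singlet condition (\ref{b}) to the two outer letters of
the pattern OOII, with a test function independent of the two inner letters. Then
use (\ref{T}) to pass to OIOI. This gives
\begin{equation}
 \varphi\bigl((\lambda_{\alpha+1}-\lambda_\alpha-1)G\bigr)=0
 \quad\text{for $G$ symmetric in $\lambda_\alpha,\lambda_{\alpha+1}$}.
\label{B1}
\end{equation}

\head{Reflection of a pair} Consider the first $n+2$ positions, followed by
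pairs. Let $Z_j(F)$ be the contribution to $\av F$ of the words which have their
only outer letter among these at position $j$. We again denote its $y$ by $a$,
and those of the inner letters, in order, by $b_1,\dots,b_{n+1}$. The normal
words give $X=Z_{n+1}$, with $a=\lambda_1-\frac12$. Let $Y$ be the contribution
of the pattern ${\rm I}^{n+2}$, where we write $y_1=-a$. Equations (\ref{c}) and
(\ref{b}) give
\begin{align}
 &Y(F)=-Z_1(\rho F),\qquad \rho(a)=\frac{1-pz_1}{1-p/z_1}\quad
 (z_1\text{ outer, $\rho F$ holomorphic}),\label{r1}\\
 &\Pi_1^-Y\bigl((b_1+a-1)F\bigr)=0\qquad(F\text{ symmetric in $-a$ and $b_1$}),
 \label{r2}\\
 &\Pi_1^-Z_1\bigl((b_1-a-1)F\bigr)=\Pi_1^-Z_2\bigl((b_1-a+1)F\bigr)\qquad(n\ge1).
 \label{r3}
\end{align}
Let $G$ be a polynomial in $a^2+\sum_jb_j^2$ with arbitrary dependence on the
later pairs. On $X$ this is an arbitrary even polynomial in $\lambda_1$. Note
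that $a$ is a unit by (\ref{gen}).

For $|p|<1$ we have $n=0$ and $b_1=a+1$ on $X$. Taking $F=G$ we get
$\varphi(2a\rho G)=0$, where $\rho$ is $a-\tau$ times a unit.

For $|p|>1$ the function $\kappa(a)=(a+\tau)\rho(a)$ is a unit. With
$F=(a+\tau)(b_1-\tau)G$, (\ref{r1}) and (\ref{r2}) give
$\Pi_1^-Z_1\bigl((b_1-\tau)(b_1+a-1)\kappa G\bigr)=0$. We insert
\begin{equation}
 (b_1-\tau)(b_1+a-1)=2a(a+1-\tau)+(b_1-a-1)(b_1+2a-\tau).
\label{split}
\end{equation}
The first term contributes $\Pi_1^-X(2a(a+1-\tau)\kappa G)$ multiplied by
$1,-1,0$ for $n=0,1,2$. For $n=1$ this is (\ref{T}). For $n=2$ the test function
is symmetric in three adjacent variables, so (\ref{b}) makes the result
antisymmetric in three spins.

The second term vanishes for $n=0$. For $n\geq1$ we apply (\ref{r3}) to it. The
words in $Z_2$ have the least possible number of inner letters, so $b_1=\tau$ on
them by (ii). Using (\ref{T}) for $n=2$, we obtain
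$\Pi_1^-X(2a(\tau+1-a)\kappa G)$ multiplied by $1,-1$ for $n=1,2$.

For $n=0,1,2$ the sum is thus $\Pi_1^-X$ applied to $2a\kappa G$ times
$a+1-\tau$, $2(\tau-a)$, $a-\tau-1$ respectively. The projector $\Pi_1^-$ is
injective on the spin states of $X$. In every case we have found
$\varphi\bigl(U(\lambda_1)(\lambda_1-\xi)G\bigr)=0$, where $U$ is a unit
independent of $f$ and
\[
 \xi=\sigma+\tfrac12,
\]
with $\sigma$ as in (\ref{core}). We absorb $\prod_\alpha U(\lambda_\alpha)$ into
$\varphi$. This changes neither the support nor (\ref{B1}), and leaves
\begin{equation}
 \varphi\bigl((\lambda_1-\xi)G\bigr)=0\quad\text{for $G$ even in $\lambda_1$}.
\label{B0}
\end{equation}

\head{Solution} Equations (\ref{B1}) and (\ref{B0}) are the matching conditions
of the attractive Bose gas on a half line. Their solution is well known
\cite{gaudin,ho}:
\begin{equation}
 \varphi_Q(G)=\sum_{\lambda}G(\lambda)\prod_{\alpha}\frac{\lambda_\alpha+\xi}{2\lambda_\alpha}
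 \prod_{\alpha<\beta}
 \frac{(\lambda_\beta-\lambda_\alpha+1)(\lambda_\beta+\lambda_\alpha+1)}
      {(\lambda_\beta-\lambda_\alpha)(\lambda_\beta+\lambda_\alpha)} ,
\label{phi}
\end{equation}
summed over the $2^MM!$ signed permutations of the centres. The sum is an
alternating function divided by the product of the denominators. It is therefore
holomorphic in the centres, also where they coincide. The terms cancel in pairs
in (\ref{B1}) and (\ref{B0}), and comparison of degrees gives $\varphi_Q(1)=M!$.

The solution is unique. By (\ref{B1}) and (\ref{B0}), a signed permutation of the
variables of a polynomial $G$ changes $\varphi(G)$ only by the value of $\varphi$
on a polynomial of lower degree. On the average of $G$ over all signed
permutations, $\varphi$ is a multiple of $\varphi(1)$ fixed by $Q$. By induction
on the degree, $\varphi=\varphi(1)\varphi_Q/M!$.

Since a tame $f\ne0$ contains a normal word, the linear map $f\mapsto\varphi(1)$
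is injective. The tame functions with given core and $Q$ thus form a nonzero
space of dimension at most one for even $n$ and at most two for $n=1$. This space
is invariant under spin rotations, so it is a singlet or a doublet respectively.

\section{Normalizability}

It remains to show that (\ref{dec2}) holds on the support of $\varphi_Q$ exactly
if $Q$ belongs to an admissible sequence. With $g(y)=y^2$ this would be the bound
state problem of the Bose gas, whose strings are described in \cite{ho,dklt}. We
give a direct proof which uses only that $g$ is a strictly increasing function of
$|y|$. By (\ref{gen}) the two classes $\xi+\Z$ and $-\xi+\Z$ of centres are
disjoint.

\head{Admissible sequences are bound} For odd $i$ and even $l$ let the string
$(i,l)$ consist of the centres $-\nu_l+\frac12,\dots,\nu_i-\frac12$. The two
collections
\[
 (1,2),(3,4),\dots,(2K-1,2K)\qquad\text{and}\qquad
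 (3,2),(5,4),\dots,(2K-1,2K-2),(1,2K)
\]
have the same upper ends and the same lower ends, and so give the same $Q$. In
either collection shift the strings by small independent generic amounts, but
leave the string $(1,2K)$ of the second collection in place. No denominator in
(\ref{phi}) then vanishes. By continuity the support of $\varphi_Q$ lies in the
limit of the supports for {\em each} of the two deformations.

Let $v$ and $v+1$ belong to one deformed string or to its negative. If $v$
appears in a nonzero term of (\ref{phi}), the numerators force $v+1$ to appear to
its right. A suffix therefore contains some number $j_i$ of the highest centres
of the string $(i,l)$ and some number $j_l$ of the highest centres of its
negative, with $j_i+j_l\le\nu_i+\nu_l$. In the limit the sum (\ref{dec2})
telescopes to
\[
 \sum_{i=1}^{2K}\bigl[g(\nu_i)-g(\nu_i-j_i)\bigr].
\]
The odd $i$ give the contribution of the class $\xi+\Z$ and the even $i$ that of
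$-\xi+\Z$. Each of these two contributions depends only on the suffix, so we may
estimate them with different deformations.

For odd $i$ the first deformation gives $\nu_i-j_i\ge-\nu_{i+1}$. For even $i<2K$
the second gives the same bound. As $|\nu_{i+1}|<\nu_i$, these terms are positive
unless $j_i=0$. In the second deformation the factors $\lambda_\alpha+\xi$
exclude the centre $-\xi$, so that $\nu_{2K}-j_{2K}\ge-\sigma$. By admissibility
this term too is positive unless $j_{2K}=0$. Each class therefore contributes a
positive amount if it is present in the suffix. This proves (\ref{dec2}).

\head{Strings which can be detached} For the converse let $\mu(y)=\mu(1-y)$ be
the multiplicity of $y-\frac12$ as a root of $Q$. Let $a<b$ lie in the same class
$\pm\sigma+\Z$, and suppose that
\begin{equation}
 \mu(y)>\mu(b+1)+\chi(y)\qquad\text{for } y=a+1,\dots,b,
\label{crit}
\end{equation}
where $\chi(y)=1$ if $-\sigma\in\{y,y+1,\dots,b\}$ and $\chi(y)=0$ otherwise. We
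claim that {\em some point of the support of $\varphi_Q$ ends with a permutation
of $a+\frac12,\dots,b-\frac12$.} In that case (\ref{dec2}) requires $g(b)>g(a)$,
that is,
\begin{equation}
 a+b>0 .
\label{ab}
\end{equation}

Put $j=b-a$ and $m_i=\mu(a+i)$ for $i=1,\dots,j+1$. Let $G$ be a symmetric
function of the last $j$ variables, supported near the permutations in question.
Perturb the centres so that $Q$ has simple roots. In (\ref{phi}) the sum over the
first $M-j$ variables gives $(M-j)!$. Likewise the difference factors among the
last $j$ variables sum to $j!$ over their orderings. Hence
\[
 \frac{\varphi_Q(G)}{j!\,(M-j)!}=\sum_vG(v)\prod_{i=1}^j\frac{v_i+\xi}{2v_i}\,
 \frac{\widetilde Q(v_i+1)}{\widetilde Q(v_i)}
 \prod_{i<k}\frac{v_i+v_k+1}{v_i+v_k},\qquad
 \widetilde Q(\lambda)=\frac{Q(\lambda)}{\prod_i(\lambda^2-v_i^2)} .
\]
Here $v_i=a+i-\frac12+s_i$ runs over the $m_i$ roots of $Q$ with small $s_i$. Let
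$q_i(s)$ be the monic polynomial with these zeros, $i=1,\dots,j+1$. Up to units,
\[
 \widetilde Q(v_i)\sim q_i'(s_i),\qquad
 \widetilde Q(v_i+1)\sim\frac{q_{i+1}(s_i)-q_{i+1}(s_{i+1})}{s_i-s_{i+1}}\quad(i<j),
 \qquad \widetilde Q(v_j+1)\sim q_{j+1}(s_j).
\]
Also $v_i+\xi\sim s_i^{\beta_i}$, where $\beta_i=1$ if $a+i=-\sigma$ and
$\beta_i=0$ otherwise. The remaining factors are units by (\ref{gen}).

The sum over $v$ is thus a contour integral with the measure
$\prod_i ds_i/(2\pi i\,q_i(s_i))$, in which we can remove the perturbation,
$q_i\to s^{m_i}$. So $\varphi_Q(G)$ is the coefficient of $\prod_is_i^{m_i-1}$ in
the product of $G$, a unit and the polynomial
\[
 T=s_j^{m_{j+1}}\prod_{i=1}^js_i^{\beta_i}\;
 \prod_{i<j}\frac{s_i^{m_{i+1}}-s_{i+1}^{m_{i+1}}}{s_i-s_{i+1}} .
\]
All factors of $T$ have nonnegative coefficients. Condition (\ref{crit}) says
that $\gamma_i=m_{j+1}+\beta_i+\dots+\beta_j$ is smaller than $m_i$. Selecting the
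term $s_i^{\gamma_{i+1}}s_{i+1}^{m_{i+1}-1-\gamma_{i+1}}$ in the $i$th quotient,
we see that $T$ contains the monomial $s_1^{\gamma_1}\prod_{i>1}s_i^{m_i-1}$.
Choose $G$ as $s_1^{m_1-1-\gamma_1}$ divided by the unit. Then
$\varphi_Q(G)\ne0$, which proves the claim.

\head{Bound states are admissible} Assume (\ref{dec2}). For $k\geq1$ let
$\{a+1,\dots,b\}\subset\sigma+\Z$ be a maximal run on which $\mu\ge k$. It
satisfies (\ref{crit}), so $a+b>0$. If it did not contain $\sigma+1$, its mirror
image would not contain $-\sigma$. Then $(-b,-a)$ would satisfy (\ref{crit}) as
well, giving $a+b<0$. So for each $k=1,\dots,K=\max\mu$ there is exactly one run.
These runs are nested, and their ends obey
\[
 a_k\le\sigma<b_k,\qquad b_k>-a_k .
\]

For $k<K$ the interval $(-b_{k+1},-a_k)$ satisfies (\ref{crit}). Indeed
$\mu(1-a_k)<k$, we have $\mu\geq k$ on the interval, and $\chi(y)=1$ only if
$\sigma+1\le1-y\le b_{k+1}$, where $\mu\ge k+1$. By (\ref{ab}), $-a_k>b_{k+1}$.

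If $a_K<\sigma$, the interval $(-\sigma,-a_K)$ satisfies (\ref{crit}) with
$\chi=0$, whence $-a_K>|\sigma|$. If $a_K=\sigma$ we have $b_K>|\sigma|$ directly.

Therefore $\nu_{2k-1}=b_k$, $\nu_{2k}=-a_k$ is an admissible sequence, and it is
the only one that gives $Q$. A pair has the energy
$\varepsilon(\lambda+\frac12)-\varepsilon(\lambda-\frac12)$. Summation along the
strings yields (\ref{E}) and completes the proof of the theorem.

\section{Number and energies of the bound states}

Let $B_\sigma(M)$ be the number of admissible sequences with sum $M$. Put
$\ell=\lfloor2|\sigma|\rfloor$ and $(q)_m=\prod_{i=1}^m(1-q^i)$. Then
\begin{equation}
 \sum_{M\ge0}B_\sigma(M)\,q^M=
 \sum_{K\ge0}\frac{q^{K^2+\ell K}}{(q)_{2K}}\quad(\sigma<0),\qquad
 \sum_{M\ge0}B_\sigma(M)\,q^M=
 \sum_{K\ge0}\frac{q^{K^2+(\ell+1)K}}{(q)_{2K+1}}\quad(\sigma>0).
\label{gf}
\end{equation}
For $\sigma<0$ the smallest sequence of length $2K$, read from its end, is
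$-\sigma,\ \ell+1+\sigma,\ 1-\sigma,\ \ell+2+\sigma,\dots$, with sum $K^2+\ell K$.
Its gaps lie between $0$ and $1$, so all others arise by adding a partition with
at most $2K$ parts.

For $\sigma>0$ the smallest sequence with $\nu_{2K}>\sigma$ is
$\ell+1-\sigma,\ \sigma+1,\ \ell+2-\sigma,\dots$, with sum $M_K=K^2+(\ell+1)K$. The
smallest one with $\nu_{2K+2}=-\sigma$ has the $2K+1$ free entries
$\sigma+1,\ \ell+2-\sigma,\dots$ and sum $M_K+2K+1$. The two cases combine to
(\ref{gf}) because $1/(q)_{2K}+q^{2K+1}/(q)_{2K+1}=1/(q)_{2K+1}$.

The growth of the coefficients follows from the usual saddle point estimate. For
$q=e^{-h}$, $h\to0$ and $v=2Kh$, the logarithm of the $K$th term is
\[
 \frac1h\Bigl[\frac{\pi^2}6-{\rm Li}_2(e^{-v})-\frac{v^2}4+o(1)\Bigr],
\]
uniformly for bounded $v$, and large $v$ is suppressed by the Gaussian factor. The
bracket is maximal at $e^{-v/2}=(\sqrt5-1)/2$, where it equals $\pi^2/10$. By the
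Tauberian theorem of Hardy and Ramanujan \cite{hr}, $B\geq0$ and
$\ln\sum_MB(M)e^{-hM}\sim A/h$ imply $\ln\sum_{m\le M}B(m)\sim2\sqrt{AM}$. The
factors $1/(1-q)$ in (\ref{gf}) make $B_\sigma(M)$ nondecreasing for $M\ge1$. So
the number ${\cal N}(N)$ of independent normalizable Bethe states obeys
\begin{equation}
 \ln{\cal N}(N)\sim\pi\sqrt{N/5}\qquad(N\to\infty).
\label{count}
\end{equation}
This holds for all $N$ if $|p|>1$. If $|p|<1$ it holds for even $N$, and there are
no such states for odd $N$.

Many of these states lie in the continuum. A bound pair of momentum $P$ in the
bulk has the energy $4\,{\rm sgn}(u)\sqrt{u^2+\cos^2(P/2)}$. The core together
with $M$ widely separated pairs therefore produces the band
\begin{equation}
 4|u|M\le{\rm sgn}(u)\,(E-{\cal E}_n)\le4M\sqrt{1+u^2}.
\label{band}
\end{equation}
If $K\ge1$ and $\nu_{2K}\ne-\sigma$, (\ref{adm}) implies $\nu_i>\frac12$ for all
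$i$. Then $4|u|\nu_i<|\varepsilon(\nu_i)|<4\nu_i\sqrt{1+u^2}$, and the energy
(\ref{E}) lies strictly inside (\ref{band}). These sequences are counted by
$\sum_{K\geq1}q^{K^2+\ell'K}/(q)_{2K}$, with $\ell'=\ell+1$ for $\sigma>0$ and
$\ell'=\ell+2$ for $\sigma<0$. Hence (\ref{count}) also holds for the bound states
in the continuum alone.

For $u>0$ every nonempty cluster has positive energy, since the only possibly
negative term $\varepsilon(-\sigma)$ is outweighed by $\varepsilon(\nu_{2K-1})$.
Its $2M$ electrons can reach an energy arbitrarily close to $-4M$ far from the
boundary. A state with a cluster is thus never the lowest one for given $N$. This
agrees with the absence of further complex roots in the ground state found in
\cite{bf}.

We close with a remark on finite electron density. When the roots of a cluster
are inserted in the Bethe equations of \cite{bf}, with spin rapidities
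$-2iu\lambda_\alpha$, they drop out of the equations for the other spin
rapidities. The right-hand side of the equation for each remaining $k_j$ is
multiplied by
\[
 \prod_{i=1}^{2K}\frac{\sin k_j+2iu\nu_i}{\sin k_j-2iu\nu_i}\,.
\]
This suggests that each cluster defines a new threshold with its own
orthogonality exponent. That the clusters survive in the limit of finite density
is not proved here.

\end{document}
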